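\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}

\title{Routing in Planar Graphs with Additive Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory is needed to route a packet in an unweighted
planar graph with $n$ vertices. Each vertex receives a \emph{label} of
polylogarithmic length and a \emph{routing table}. Given the label of
its target, a packet must arrive after at most $\beta$ more steps than
it would need on a shortest path.

For all $0 \leq \beta \leq \sqrt{n}$, we show that the optimal table size
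is $n/(\beta+1)^2$ bits, up to polylogarithmic factors. This closes the gap
between the bounds of Gavoille and Sommer (2011), and it requires
polynomial improvements on both sides. In particular, routing along
shortest paths needs tables of almost linear size, where the previous
lower bound was about $\sqrt{n}$, while tables of $O(\log^3 n)$ bits
suffice for $\beta = O(\sqrt{n \log n})$.
\end{abstract}

\section{Introduction}

A routing scheme lets the vertices of a network deliver packets without
knowing the whole network~\cite{PU89}. Every vertex has a short
\emph{label}, which serves as its address, and a \emph{routing table}.
A packet carries the label of its target and a small rewritable
\emph{header}, and the vertex that holds it picks an outgoing edge from
these data and its own table. We would like both the tables and the
detours to be small.

Detours can be avoided altogether by listing, at each vertex, the next
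edge for every target. This costs $O(n \log n)$ bits per vertex. Much
less suffices if routes may be longer than shortest paths by a constant
\emph{factor}; see~\cite{PU89,TZ01} and, for recent progress in general
graphs,~\cite{CKLR26}. In planar graphs, Thorup~\cite{Tho04} achieves the
factor $1+\varepsilon$ with polylogarithmic labels and tables, for every
fixed $\varepsilon > 0$.

Exact routing in planar graphs is less well understood. Gavoille and
Hanusse~\cite{GH99} route along shortest paths with $8n+o(n)$ bits per
vertex, and Lu~\cite{Lu02} lowered the constant to $7.181$. Abraham,
Gavoille, and Malkhi~\cite{AGM05} pointed out that the true table size
is unknown; see also~\cite{AGMW18}. Separators give tables of
$\tO(\sqrt{n})$ bits,\footnote{The tilde hides factors that are
polylogarithmic in $n$.} but they make the labels equally long. For
polylogarithmic labels, the best lower bound that we know of is
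$\tOm(\sqrt{n})$~\cite{GS11}. The same gap appears in the restricted model
of \emph{interval routing}, where planar graphs are known to require
$\Omega(\sqrt{n})$ intervals on some edge~\cite{GP96,Gav00}.

Between exact and multiplicative guarantees lies \emph{additive stretch}:
a route may exceed the distance by $\beta$ edges. The work closest to ours
is by Gavoille and Sommer~\cite{GS11}. For polylogarithmic labels and
tables of $\mu$ bits, they prove $\beta = \tOm(\sqrt{n/\mu})$ in general
graphs and $\beta = \tOm(\sqrt{n}/\mu)$ in planar graphs. They also give a
scheme with $\beta, \mu = \tO(n^{1/3})$ for a class that includes all planar
graphs. Their planar lower bound would still permit
$\beta, \mu = \tO(n^{1/4})$. As far as we know, this polynomial gap has
not been narrowed since.

Our starting point is the scheme of Banyassady \emph{et al.}~\cite{BCK17}
for polygonal domains. Its key idea is that shortest paths from a common
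source do not cross. Hence, the vertices of a hole that are reached
through the same first edge form an interval, and one table entry serves
them all. (Related interval properties appear in~\cite{FJ88,Kle05}.)
A planar graph may have too many faces to treat each one as a hole. Instead,
we use the paths of a separator hierarchy~\cite{LT79,Tho04} as holes.
Every shortest path then has a description of $O(\log^2 n)$ bits that
can be followed with the help of intervals.

We combine this with several other known ideas. A packet finds the
description of its path in a directory that is spread over nearby vertices,
as is common in name-independent routing~\cite{ABLP90,AGMNT08}.
Vertices of high degree cannot store all their intervals, and we bound
the resulting detours by counting the places where two shortest paths
branch, as Coppersmith and Elkin~\cite{CE06} do for distance preservers.
Our lower bound follows the plan of~\cite{GPPR04,GS11}: encode a Boolean
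matrix in a weighted planar graph, subdivide the edges, and count.
With the usual grid, the size is at least quadratic in the number of
targets. The new ingredient is a recursive network whose size is almost
linear in this number.

As a result, we obtain tables of $\tO(1 + n/(\beta+1)^2)$ bits for every
$\beta$, together with a matching lower bound. Thus, the bound that Gavoille
and Sommer proved for general graphs already holds for planar graphs of
maximum degree four, and for planar graphs it is tight.

\section{Preliminaries}

Let $G$ be a simple, connected, undirected, and unweighted graph with
$n \geq 2$ vertices, and let $d(s,t)$ be the distance between $s$ and $t$.
The edges at a vertex $v$ are numbered $1, \dots, \deg(v)$. These numbers
are the \emph{ports} of $v$. All logarithms are binary.

A \emph{routing scheme} for a class of graphs assigns two bit strings to
each vertex $v$ of each graph in the class, a \emph{label} $\ell(v)$ and a
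\emph{routing table} $\rho(v)$. A packet with target $t$ starts with an
empty \emph{header}. Whenever it is at a vertex $v$, a deterministic
\emph{routing function} receives $\rho(v)$, $\ell(t)$, and the header.
It either stops the packet or returns a port of $v$ and a new header.
The routing function may depend on $n$ and on the desired stretch, but not
on the graph. The scheme has \emph{additive stretch} $\beta$ if, for all
$s$ and $t$, a packet that starts at $s$ with target $t$ stops at $t$ after
at most $d(s,t) + \beta$ steps.

To break ties, we number the edges $1, 2, \dots$ and give edge $i$ the
length $1 + 2^{-i}$. In a connected subgraph $H$, any two vertices are then
joined by a unique path of minimum length, their \emph{canonical path in
$H$}. It also has the minimum number of edges. Uniqueness gives the
following facts.

\begin{observation}\label{obs:canonical}
A subpath of a canonical path in $H$ is canonical in every connected
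subgraph of $H$ that contains it. The canonical paths in $H$ from one
vertex form a spanning tree of $H$. If two canonical paths in $H$ meet,
then their intersection is a subpath of both.
\end{observation}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\beta \geq 0$ be an integer.
\begin{enumerate}
\item[(i)] Planar graphs with $n$ vertices have a routing scheme with additive
stretch $\beta$, labels of $\lceil \log n \rceil$ bits, headers of
$O(\log^2 n)$ bits, and at each vertex a table of
\[
  O\left(\frac{n \log^4 n}{(\beta+1)^2} + \log^3 n\right)
\]
bits. It works for any given ports and can be built in polynomial time.
\item[(ii)] Consider any routing scheme with additive stretch $\beta$ and labels
of at most $L \geq 1$ bits for the planar graphs with $n$ vertices and maximum
degree at most four. On one of these graphs, the average table size is at least
\[
  \frac{c\, n}{(\beta+1)^2 L^2 \log n} - 1
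\]
bits, where $c > 0$ is an absolute constant. This holds even if the scheme
chooses the ports and uses headers of unbounded length.
\end{enumerate}
\end{theorem}

\section{Spines and Gates in Planar Graphs}\label{sec:gates}

Fix a plane embedding of $G$. We decompose $G$ recursively into connected
induced subgraphs, called \emph{pieces}. The piece of depth $0$ is $G$.
In each piece $H$, we select a nonempty canonical path of $H$, the
\emph{spine} $P_H$. The \emph{children} of $H$ are the components of
$H - P_H$. Thus, each vertex lies on exactly one spine and in at most one
piece of each depth. The next lemma is standard~\cite{Tho04}.

\begin{lemma}\label{lem:depth}
The spines can be selected such that all pieces have depth $O(\log n)$.
\end{lemma}

\begin{proof}
We use the following result of Lipton and Tarjan~\cite{LT79}. Every rooted
spanning tree of a planar graph $H$ has two paths $P_1, P_2$ starting at the
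root such that each component of $H - P_1 - P_2$ has at most $2|V(H)|/3$
vertices. Apply it to a tree of canonical paths in $H$, and set $P_H = P_1$.
If $P_2 - P_1$ is nonempty, it is a canonical path in one child $H'$ of $H$,
and we make it the spine of $H'$. The children of $H'$ and the other
children of $H$ have at most $2|V(H)|/3$ vertices each, and we recurse on them.
\end{proof}

Let $H'$ be a child of $H$. A \emph{gate} of $H'$ is an edge between $H'$
and $P_H$. Contracting $P_H$ in the embedding to a single vertex $z$ puts the
gates of $H'$ into a cyclic order around $z$, and we number them
consecutively in this order. For a vertex $v$ of $H'$ and a gate $\gamma$
with endpoint $x$ in $H'$, let $R(v,\gamma)$ be the canonical path in $H'$
from $v$ to $x$, followed by $\gamma$. For an edge $e$ at $v$, let
$I_{H'}(v,e)$ be the set of gates $\gamma$ of $H'$ for which $R(v,\gamma)$
starts with $e$. For fixed $v$, these sets partition the gates of $H'$.
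The next lemma is our version of the interval lemma
of~\cite[Lemma~4.2]{BCK17}, with $P_H$ in the role of the hole.

\begin{lemma}\label{lem:interval}
Each set $I_{H'}(v,e)$ is a (possibly empty) cyclic interval.
\end{lemma}

\begin{proof}
Let $T$ be the tree of canonical paths from $v$ in $H'$. If $e$ is not in
$T$, the set is $\{e\}$ or empty. Otherwise, $T - e$ consists of two trees
$T_1$ and $T_2$, with $v \in T_2$, and $I_{H'}(v,e)$ is the set of gates with
an endpoint in $T_1$. Suppose that it is not an interval. Then there are gates
$\gamma_1, \gamma_2, \gamma_3, \gamma_4$, in this order around $z$, such
that $\gamma_1, \gamma_3$ end in $T_1$ and $\gamma_2, \gamma_4$ end in $T_2$.
The gates $\gamma_1, \gamma_3$ and a path in $T_1$ form a simple closed curve
through $z$. The gates $\gamma_2$ and $\gamma_4$ leave $z$ on different sides
of this curve. However, their other endpoints are connected in $T_2$, which is
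disjoint from the curve. This contradicts the Jordan curve theorem.
\end{proof}

A vertex of high degree can afford the intervals of only a few edges. We now
show that these edges can be chosen such that no path needs the others very
often. The counting argument is adapted from~\cite{CE06}.

\begin{lemma}\label{lem:default}
Let $W$ be a set of vertices. We can choose $O(\log n)$ \emph{default edges}
at each $v \in W$ such that every directed canonical path in $G$ leaves at
most $2\sqrt{|W|}$ vertices of $W$ along an edge that is not a default edge
of that vertex.
\end{lemma}

\begin{proof}
Let $F$ be a set of directed canonical paths in $G$. For $v \in W$, let $F_v$
be the set of paths in $F$ that contain $v$ and do not end there. Select the
two edges along which the most paths of $F_v$ leave $v$ (one edge if
$\deg(v) = 1$), and let $b_v$ be the number of paths in $F_v$ that leave $v$
along another edge.

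We count the triples $(\pi, \sigma, v)$ with $v \in W$ and
$\pi, \sigma \in F_v$ such that $\pi$ leaves $v$ along an edge that $\sigma$
does not use in either direction. A path $\sigma \in F_v$ has at most two edges
at $v$, so there are at least $b_v$ choices for $\pi$. Hence, $v$ occurs in at
least $|F_v| b_v \geq b_v^2$ triples. By Observation~\ref{obs:canonical}, each
pair $(\pi, \sigma)$ occurs in at most one triple. Thus,
$\sum_v b_v^2 \leq |F|^2$, and the Cauchy--Schwarz inequality gives
$\sum_v b_v \leq |F| \sqrt{|W|}$. It follows that at least half of the paths in
$F$ leave at most $2\sqrt{|W|}$ vertices of $W$ along an unselected edge.

Start with the set $F$ of all directed canonical paths. Declare the selected
edges to be default edges, remove the paths just found from $F$, and repeat.
Since $|F| \leq n^2$ initially, there are $O(\log n)$ rounds.
\end{proof}

\section{The Routing Scheme}\label{sec:scheme}

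If $\beta < 42$, we store the next port for every target at every vertex.
From now on, let $\beta \geq 42$, and set
\begin{equation}\label{eq:parameters}
  r = \lfloor \beta/42 \rfloor
  \qquad\text{and}\qquad
  \Delta = \frac{1536\, n \log^2 n}{\beta^2}.
\end{equation}
We will divide $G$ into clusters of size $O(r)$. A packet searches the cluster
of its source for the description of a shortest path to the cluster of its
target. It follows this path and then searches for the target. We begin with
the middle part.

\paragraph{Itineraries.}
Let $\pi$ be the canonical path in $G$ from $a$ to $b$. We cut $\pi$ into
\emph{stages}. Set $a_1 = a$. Given $a_i$, let $H_i$ be the deepest piece that
contains the subpath $\pi[a_i,b]$. This subpath meets the spine of $H_i$, as
it would otherwise lie in a child of $H_i$. Let $y_i$ and $y_i'$ be its first
and last vertex on that spine. By Observation~\ref{obs:canonical}, stage $i$
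has the following three parts.
\begin{enumerate}
\item If $a_i \neq y_i$, then $\pi$ stays in one child $H'$ of $H_i$ until it
enters $y_i$ through a gate $\gamma_i$ of $H'$. For every vertex $v \neq y_i$ of
$\pi[a_i,y_i]$, we have $\pi[v,y_i] = R(v,\gamma_i)$.
\item From $y_i$ to $y_i'$, the path $\pi$ follows the spine of $H_i$.
\item If $y_i' \neq b$, then $\pi$ takes one more edge, to a vertex $a_{i+1}$.
\end{enumerate}
The subpath $\pi[a_{i+1},b]$ lies in a child of $H_i$, so the depths of the
pieces $H_i$ increase strictly. By Lemma~\ref{lem:depth}, there are $O(\log n)$
stages. The \emph{itinerary} of $\pi$ lists, for each stage, the depth of $H_i$,
the number of $\gamma_i$ (if any), the position of $y_i'$ on the spine, and the
port from $y_i'$ to $a_{i+1}$ (if any). It has $O(\log^2 n)$ bits.

Each vertex $v$ stores its label, the depth of the piece on whose spine it lies,
its position on this spine, and the ports to its neighbors along the spine.
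Suppose that $v$ receives a packet whose header holds an itinerary and the
current stage $i$. By comparing depths, $v$ sees whether it is on the spine of
$H_i$. If so, it compares its position with that of $y_i'$ and carries out part~2
or part~3. If not, it must answer a \emph{query}: find the edge $e$ with
$\gamma_i \in I_{H'}(v,e)$. Note that $v$ can identify $H'$ by its depth.

\paragraph{Queries.}
For each piece $H' \neq G$ that contains $v$ and each edge $e$ at $v$, we form an
\emph{entry} with the depth of $H'$, the set $I_{H'}(v,e)$, and the port of $e$.
By Lemma~\ref{lem:interval}, an entry has $O(\log n)$ bits. We call $v$
\emph{light} if $\deg(v) \leq \Delta$, and \emph{heavy} otherwise. A light
vertex stores all its entries. We apply Lemma~\ref{lem:default} to the set $W$
of heavy vertices, and each heavy vertex stores the entries of its default edges.

For the remaining queries, a heavy vertex $v$ consults its neighbors. Every planar
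graph has a vertex of degree at most five. By deleting such vertices one by one,
we give each edge an \emph{owner} among its endpoints such that no vertex owns
more than five edges. For each piece $H' \neq G$ that contains $v$, take the
nonempty intervals $I_{H'}(v,e)$, and split the one that wraps around, if there is
one. Arrange the resulting at most $n$ intervals in a balanced binary search tree.
A node that comes from the edge $e = vu$ is stored at the owner of $e$. It is
identified by $\ell(v)$, the depth of $H'$, and a serial number. It holds its
interval, the ports of $e$ at both ends, and, for each of its children, the serial
number and the port at $v$ of the corresponding edge. The vertex $v$ stores the
serial number and port for the root.

If no default entry contains $\gamma_i$, then $v$ searches this tree for
$\gamma_i$. To read a node that is stored at a neighbor, it writes a request into
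the header and sends the packet there. The neighbor copies the node into the header
and returns the packet. A search reads at most
$\lfloor \log n \rfloor + 1 \leq 2 \log n$ nodes, so it takes at most $4 \log n$
additional steps.

\paragraph{Clusters.}
Take a rooted spanning tree of $G$. While it has more than $3r$ edges, pick a
deepest vertex $v$ with at least $r$ edges below it. Each branch at $v$, that is, an
edge to a child together with the subtree of that child, has at most $r$ edges. Hence,
some union of branches at $v$ has between $r$ and $2r$ edges. We cut it off, keeping
$v$ in the tree, and call it a \emph{cluster}. The tree that remains at the end is the
last cluster. Every cluster is a tree with at most $3r$ edges, and it has at least $r$
edges unless it is the only one.

The top vertex of a cluster is its \emph{center}, and its other vertices are its
\emph{members}. The root of the spanning tree also counts as a member of the last
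cluster. Then each vertex is a member of exactly one cluster. We label the vertices
$0, \dots, n-1$ such that the members of each cluster form an interval.

The \emph{tour} of a cluster is a depth-first traversal that begins and ends at the
center. It has at most $6r$ steps, and we call its first port the \emph{start port}.
Each member stores the start port of its cluster. Each member other than the root also
stores the port to its parent, whether this parent is the center, the port to its first
child in the cluster, and the port \emph{at its parent} that leads to its next sibling in
the cluster (where these exist). When the packet moves to a parent, it takes these
data along in the header. This suffices to climb from any member to the center, and to
perform the tour once the start port is known. A vertex needs no storage for being a
center.

For each ordered pair $(C,C')$ of clusters, including $C = C'$, we create a
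\emph{directory record}. It contains the label interval of $C'$, the itinerary of the
canonical path from the center of $C$ to the center of $C'$, and the start port of $C'$.
The records with first component $C$ are distributed evenly among the members of $C$.

\paragraph{The routing function.}
Let the source $s$ be a member of $C$, and let the target $t$ be a member of $C'$. The
packet stops as soon as it is at $t$. Until then, it proceeds in four phases.
\begin{enumerate}
\item It climbs from $s$ to the center of $C$.
\item It performs the tour of $C$. On the way, it copies the directory record of $C$
whose interval contains $\ell(t)$ into its header.
\item It follows the itinerary in this record to the center of $C'$.
\item It performs the tour of $C'$, which visits $t$.
\end{enumerate}
The header consists of one directory record and $O(\log n)$ further bits.

\section{Analysis}

We now verify the three remaining claims of Theorem~\ref{thm:main}(i), with $r$ and
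$\Delta$ as in~\eqref{eq:parameters}.

\subsection{The Routing Table}

\begin{lemma}\label{lem:table}
Each routing table has $O((n/\beta^2) \log^4 n + \log^3 n)$ bits.
\end{lemma}

\begin{proof}
The data for spines and tours take $O(\log n)$ bits. A vertex lies in $O(\log n)$
pieces, so the entries of one edge take $O(\log^2 n)$ bits. This gives
$O(\Delta \log^2 n)$ bits at a light vertex and $O(\log^3 n)$ bits at a heavy vertex.
Each edge gives rise to $O(\log n)$ search tree nodes, and a vertex owns at most five
edges. Thus, the nodes and the pointers to the roots take $O(\log^2 n)$ bits per vertex.
Finally, if there are at least two clusters, then there are at most $n/r$ of them, each
with at least $r$ members. In any case, a vertex holds at most $\lceil n/r^2 \rceil$
directory records, with $O(\log^2 n)$ bits each.
\end{proof}

\subsection{The Additive Stretch}

\begin{lemma}\label{lem:stretch}
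A packet from $s$ to $t$ takes at most $d(s,t) + \beta$ steps.
\end{lemma}

\begin{proof}
Phases 1, 2, and 4 take at most $3r + 6r + 6r$ steps. The two centers are within
distance $3r$ of $s$ and $t$, respectively, so the canonical path $\pi$ between them has
at most $d(s,t) + 6r$ edges. In phase~3, the packet follows $\pi$, apart from the searches.
A search occurs only at a heavy vertex that $\pi$ leaves along a non-default edge, and at
most once at each such vertex. The degrees sum to less than $6n$, so $|W| \leq 6n/\Delta$.
By Lemma~\ref{lem:default}, the searches take at most
\[
  2\sqrt{6n/\Delta} \cdot 4 \log n = \beta/2
\]
steps. The total is at most $d(s,t) + 21r + \beta/2 \leq d(s,t) + \beta$.
\end{proof}

\subsection{The Preprocessing Time}

\begin{lemma}\label{lem:time}
The labels and tables can be computed in polynomial time.
\end{lemma}

\begin{proof}
The perturbed lengths have $O(n)$ bits, so canonical paths can be found in polynomial
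time. The two paths in Lemma~\ref{lem:depth} can be found by trying all pairs. There are
at most $n$ pieces, and we can enumerate all paths $R(v,\gamma)$ in each of them. The
default edges, search trees, clusters, and itineraries are obtained by the explicit
procedures above.
\end{proof}

\section{The Lower Bound}

We encode a Boolean matrix $M$ with $k$ rows and $m$ columns in a planar graph. Rows
correspond to sources and columns to targets, and each entry tells a source which of its
two edges to take. With $k \approx 2L$, the labels of the targets can hold only half of
$M$, so the rest must be stored near the sources. The difficulty is to keep the graph
small when $m$ is much larger than $k$.

\subsection{The Network}

Let $k \geq 2$ and $m = 2^h$ with $h \geq 1$, and let $N$ be the smallest power of two with
$N \geq kmh$. The \emph{triangle of weight $w$} is the graph on the integer points $(x,y)$
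with $x, y \geq 0$ and $x + y \leq k-1$, where points at distance one are joined by an edge
of weight $w$. For $i = 0, \dots, k-1$, its \emph{input} $i$ is $(i,k-1-i)$, its \emph{bottom
output} $i$ is $(i,0)$, and its \emph{left output} $i$ is $(0,k-1-i)$. Its \emph{corner} is
$(0,0)$.

Take a complete binary tree with $m$ leaves, numbered $1, \dots, m$. For each node of height
$\eta$, create a triangle of weight $2^\eta$. Thus, the leaf triangles have weight $1$, and
the root triangle has weight $m$. For each inner node and each $i$, join bottom output $i$ to
input $i$ of the first child, and left output $i$ to input $i$ of the second child. These
edges have weight $1$ and are called \emph{connectors}. Finally, for each $i$, make input $i$
of the root triangle the root of a new complete binary tree $U_i$ with $N$ leaves and edges of
weight $1$. We call the resulting graph a \emph{half}.

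The graph $\Gamma$ consists of two such halves, numbered $0$ and $1$, and the following
vertices. For $0 \leq i < k$ and $1 \leq a \leq N$, the \emph{source} $s_{i,a}$ is adjacent to
leaf $a$ of $U_i$ in both halves. For $1 \leq j \leq m$, the \emph{target} $t_j$ is adjacent
to the corner of leaf triangle $j$ in both halves. These edges have weight $1$. Given
$M \in \{0,1\}^{k \times m}$, we obtain $\Gamma_M$ from $\Gamma$ as follows. For all $i$ and
$j$, we take the connector that enters input $i$ of leaf triangle $j$ in half $1 - M_{ij}$,
and we raise its weight to $2$.

\begin{lemma}\label{lem:size}
The graph $\Gamma_M$ is planar, has maximum degree at most four, and has total weight at most
$13kN$.
\end{lemma}

\begin{proof}
We claim that a triangle and its descendants can be drawn in a disk such that its inputs lie in
order on one boundary arc and the corners of all leaf triangles lie on the complementary arc.
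This is clear for a leaf. In an inner triangle, the inputs, the bottom outputs, and the left
outputs each appear in order along one of the three sides. We place the disks of the two children
next to the two output sides, reflected if necessary, so that the connectors do not cross. This
proves the claim. Attaching the trees $U_i$ gives a drawing of a half in a disk with all leaves of
the $U_i$ and all corners of leaf triangles on the boundary. Put this drawing and its mirror image
into the two hemispheres of a sphere. The sources and targets can then be added along the equator.

Inner points of a triangle have degree four. A point inside an output side has three triangle edges
and at most one other edge. The corner and the inputs have at most two triangle edges and at most
two other edges. The remaining vertices have degree at most three.

A triangle has $k(k-1)$ edges. In one half, the triangles of each height thus have total weight less
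than $k^2m$, and all triangles together weigh at most $2(h+1)k^2m \leq 4kN$. The connectors and the
edges at the targets weigh at most $5km + 2m \leq 3kN$. The trees $U_i$ and the edges at the sources
weigh at most $6kN$.
\end{proof}

\begin{lemma}\label{lem:decision}
Every shortest path from $s_{i,a}$ to $t_j$ in $\Gamma_M$ starts with the edge into half $M_{ij}$.
\end{lemma}

\begin{proof}
Fix $i$. We define a potential $\varphi$ on the vertices that is the same in both halves. Set
$\varphi(s_{i',a'}) = 2m|i-i'|$, and give a vertex of height $\eta$ in $U_{i'}$ the potential
$2m|i-i'| + 1 + \eta$. On a triangle of weight $w$, let
\[
  \varphi(x,y) = \alpha + w\bigl(|x-i| + |y-(k-1-i)|\bigr),
\]
where the \emph{offset} $\alpha$ depends on the triangle. Then input $i'$, bottom output $i'$, and left
output $i'$ have the potentials
\[
  \alpha + 2w|i-i'|, \qquad
  \alpha + w(k-1-i) + w|i-i'|, \qquad
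  \alpha + wi + w|i-i'|,
\]
respectively. The root triangle gets the offset $1 + \log N$, which agrees with the definition on the
trees $U_{i'}$. If a triangle has weight $w$ and offset $\alpha$, its first child gets the offset
$\alpha + w(k-1-i) + 1$, and its second child gets $\alpha + wi + 1$. The children have weight $w/2$, so
$\varphi$ increases by exactly $1$ along every connector, from parent to child. Finally, the potential
of each target exceeds that of its two neighbors by $1$.

Along any edge, $\varphi$ changes by at most the weight of that edge in $\Gamma$. Since
$\varphi(s_{i,a}) = 0$, every path from $s_{i,a}$ to $t_j$ in $\Gamma_M$ has weight at least
$\varphi(t_j)$. Equality holds if and only if each of its edges increases $\varphi$ by its full weight in
$\Gamma_M$. Such a path exists in half $M_{ij}$: climb $U_i$, go straight from input $i$ to the appropriate
output $i$ in each triangle above leaf $j$, and in leaf triangle $j$ go monotonically from input $i$ to the
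corner.

Hence, every shortest path $\pi$ attains equality. In particular, $\varphi$ increases along $\pi$. A source
has a smaller potential than its neighbors, and a target has a larger one, so neither can be an inner vertex
of $\pi$. Thus, $\pi$ uses only one half. It enters leaf triangle $j$ at some input $i'$, through a connector
of weight $1$, and it stays in this triangle until it reaches the corner. The part inside the triangle has
weight at least $k-1$, and it increases $\varphi$ by $k - 1 - 2|i-i'|$. Therefore, $i' = i$. The connector
into input $i$ has weight $1$ only in half $M_{ij}$.
\end{proof}

\subsection{The Counting Argument}

Let $B = \beta + 1$. Given $n$ and $k$ with $n \geq 52Bk^2$, choose the largest $h$ with $13BkN \leq n$. It
exists, because $N < 4k$ for $h = 1$. Increasing $h$ by one multiplies $N$ by at most four. Since $N < 2kmh$
and $h \leq \log n$, we get
\begin{equation}\label{eq:size}
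  n < 52BkN \qquad\text{and}\qquad m > \frac{n}{104Bk^2\log n}.
\end{equation}
Replace each edge of weight $w$ in $\Gamma_M$ by a path with $Bw$ edges. By Lemma~\ref{lem:size}, the result
has at most $n$ edges. It is connected and contains a cycle, so it has at most $n$ vertices. We attach a path to
$t_1$ to get exactly $n$ vertices, and we call this unweighted graph $G_M$.

\begin{lemma}\label{lem:counting}
Let $X = n/(B^2L^2\log n)$, and suppose that $X \geq 10^6$. For every scheme as in
Theorem~\ref{thm:main}(ii), there is a graph $G_M$ on which the average table size is at least $X/10^6$.
\end{lemma}

\begin{proof}
Set $k = 2(L+1) \leq 4L$. Then $n \geq 52Bk^2$, and~\eqref{eq:size} gives $m > BX/1664 \geq 16B$.

The \emph{zone} of a source consists of the $2B-1$ vertices of $G_M$ at distance less than $B$ from it. Each
zone is a path of vertices of degree two, and the zones are disjoint. We claim that a packet from $s_{i,a}$ to
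$t_j$ first leaves the zone of $s_{i,a}$ towards half $M_{ij}$. Indeed, let $u$ be the neighbor of $s_{i,a}$ in
the other half of $\Gamma_M$. The weights are integers, so Lemma~\ref{lem:decision} shows that $u$ is at least
as far from $t_j$ as $s_{i,a}$ is. A route through $u$ in $G_M$ thus has at least $d(s_{i,a},t_j) + B$ steps,
which exceeds the permitted stretch.

We now encode $M$. First, we write down the labels of $t_1, \dots, t_m$, padded to $L+1$ bits each. Then, for
each $i$, we take the zone with the smallest total table size among those of $s_{i,1}, \dots, s_{i,N}$. Let
$S_i$ be this size. We list the vertices of the zone from half $0$ to half $1$. For each vertex $v$, we write
$\rho(v)$ in a self-delimiting form with $2|\rho(v)| + 1$ bits, and one bit that tells which port leads towards
half $0$. The length of the encoding is at most
\[
  m(L+1) + \sum_{i=0}^{k-1} (2S_i + 4B) = \frac{km}{2} + 4kB + 2\sum_{i=0}^{k-1} S_i.
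\]
From the encoding, we can simulate a packet with target $t_j$ from the middle of the $i$th listed zone until it
leaves that zone. By the claim, this reveals $M_{ij}$. Hence, the $2^{km}$ matrices have distinct encodings, and
one encoding has at least $km$ bits. For this matrix, $\sum_i S_i \geq km/4 - 2kB \geq km/8$. By the choice of the
zones, the tables of $G_M$ have at least $Nkm/8$ bits in total. By~\eqref{eq:size}, their average size is at least
$m/(416B) \geq X/10^6$.
\end{proof}

We now have all the parts of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta < 42$, part~(i) follows from the complete tables with $O(n \log n)$ bits. For $\beta \geq 42$, the sizes
of labels and headers are given in Section~\ref{sec:scheme}, and the other claims are
Lemmas~\ref{lem:table}, \ref{lem:stretch}, and~\ref{lem:time}. Part~(ii) holds with $c = 10^{-6}$. It is trivial for
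$X < 10^6$, and otherwise it follows from Lemma~\ref{lem:counting}.
\end{proof}

The same graphs apply to interval routing. In that model, the vertices are numbered $1, \dots, n$, and each vertex
assigns every other vertex to an edge that starts a shortest path to it. The \emph{compactness} of a graph is the
smallest $\kappa$ such that, for some numbering and assignment, each outgoing edge receives a union of at most $\kappa$
cyclic intervals. It never exceeds $n/2$.

\begin{corollary}
There are planar graphs with $n$ vertices, maximum degree at most four, and compactness $\Omega(n/\log^3 n)$.
\end{corollary}

\begin{proof}
Let $n$ be large, $B = 1$, and $k = \lceil 16 \ln n \rceil$. By~\eqref{eq:size}, we have $m = \Omega(n/\log^3 n)$. By
Hoeffding's inequality, two random columns differ in fewer than $k/4$ rows with probability at most
$e^{-k/8} \leq n^{-2}$. Hence, there is a matrix $M$ in which any two columns differ in at least $k/4$ rows. A numbering
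of $G_M$ orders the targets, and thus the columns, cyclically. By averaging, some row $i$ changes its value at least
$m/4$ times along this order. By Lemma~\ref{lem:decision}, each edge at $s_{i,1}$ needs at least $m/8$ intervals.
\end{proof}

\section{Conclusion}

For polylogarithmic labels, we have determined the trade-off between additive stretch and table size in planar graphs,
up to polylogarithmic factors. The upper bound holds at every vertex and for arbitrary ports. The lower bound holds on
average and for bounded degree.

Some questions are left. The first concerns the logarithmic factors. For shortest paths and labels of $O(\log n)$ bits,
the table size now lies between $\Omega(n/\log^3 n)$ and the $O(n)$ bound of~\cite{GH99}, and we do not know its exact order.

The second concerns other graph classes. Apart from sparsity, our scheme uses planarity only in Lemmas~\ref{lem:depth}
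and~\ref{lem:interval}. It would be interesting to know whether tables of $\tO(1 + n/(\beta+1)^2)$ bits suffice for all
graphs that exclude a fixed minor, or even for all graphs.

\end{document}
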